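# Statistical mechanics of generally covariant quantum theories without the ergodic hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Montesinos and Rovelli argued that the components of a large generally covariant system are distributed as $e^{-\gamma^lO_l}$, where the $O_l$ are the charges conserved by the interaction, provided that the interaction is ergodic. We construct first class constraints for $N$ components that interact by binary collisions, and derive this distribution with no ergodic hypothesis and no choice of time. For finite-dimensional components we give necessary and sufficient conditions that involve only two components. The scattering matrix is arbitrary and the charges need not commute. Under these conditions, for all but an exponentially small fraction of collision patterns, *every* physical state with macroscopically definite charges yields the equilibrium distribution. The number of collisions required per component does not grow with $N$. We also derive the equilibrium state proposed for an infinite-dimensional model that mimics the constraint algebra of general relativity.

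## 1. Introduction

In a generally covariant theory a physical state is a whole solution of the constraints. There is no external time in which it could relax, and in general no energy with which to build an ensemble. It is therefore unclear what equilibrium means in such a theory, and why it should occur.

Montesinos and Rovelli [1] proposed an answer for a system of many identical, weakly interacting components. A solution for the whole system assigns to each component a collection of free motions, and hence a statistical state. They argued that this state is

$$\rho_\gamma=\mathcal Z^{-1}e^{-\gamma^lO_l},\tag{1}$$

where the $O_l$ are the additive quantities conserved by the interaction. They do not construct the interacting constraints. They assume that a generic orbit covers all allowed microstates evenly, and in the quantum theory they postulate maximum entropy. Can (1) be derived from constraints instead? For which interactions does it hold, and for which physical states?

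Later work on covariant systems has kept assumptions of this kind. In [2, 3] one subsystem serves as a clock and an ergodic hypothesis is made for the rest. In [4] Gibbs states are obtained by maximizing entropy.

More is known when an external time is available. For noncommuting charges, (1) is derived in [5] from an approximate microcanonical ensemble, and ergodicity is again invoked for the dynamics. Singh and Cerf [6] obtain thermal marginals, with error $O(1/N)$, for states invariant under all energy-conserving $N$-body unitaries. Thermalization of all initial states is known for certain Clifford circuits at infinite temperature [7] and, for macroscopic observables, for free fermions and their random perturbations [8]. It is known for all computational basis states of a perturbed XX chain [9].

The closest setting to ours is the quantum version of Kac's model [10] due to Carlen, Carvalho and Loss [11]. They average over energy-conserving collisions, which gives an irreversible master equation. They prove propagation of chaos and describe the steady states when the collisions are ergodic on two-body energy shells. Spectral gaps are studied in [12]. Here the pattern of collisions is fixed, so the dynamics is reversible. The physical state may be chosen with full knowledge of that pattern, as it must be in a theory with no initial instant at which to assume molecular chaos.

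We prove that, for finite-dimensional components and almost all patterns of $K\gg N$ collisions, (1) holds for every physical state with macroscopically definite charges, if and only if a two-body condition is met. The error is $O(\sqrt{N/K}+1/N)$ when the charges have normal fluctuations. A second two-body condition decides whether the components reach (1) individually. To our knowledge these results are new even for systems with an external time.

Section 2 constructs the constraints and the statistical state. Section 3 proves the general theorems. Section 4 treats the example of [1], and Section 5 a gas with noncommuting charges. Section 6 discusses the scope of the results.

## 2. Constrained systems with collisions

Let $h$ be the physical Hilbert space of one component, assumed separable. In variables adapted to the gauge orbits, the constraints of a free component say that its $h$-valued wave function is independent of the orbit coordinates. We solve all but one of them and keep a coordinate $\tau\in\mathbb R$. If the orbits have no such coordinate, we adjoin a pure gauge variable, which leaves $h$ unchanged. A system of $N\ge4$ free components then has the constraints $p_n\Psi=0$, where $p_n=-i\partial/\partial\tau_n$.

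A *collision* $x=(i,j,S)$ consists of an ordered pair of distinct components and a unitary $S$ on $h\otimes h$. We write $E_{ij}$ for a two-body operator $E$ acting on components $i,j$, and $S_x=S_{ij}$. A *diagram* is a list of collisions $x_1,\dots,x_K$. It carries the partial order $\prec$ generated by the pairs $u<t$ for which $x_u$ and $x_t$ share a component. The label $t$ has no physical meaning, since everything defined in (2)–(4) below depends only on the collisions and this partial order.

Write $S_t=S_{x_t}=e^{-iG_t}$, with $G_t$ a bounded self-adjoint function of $S_t$. Let $k_{n,t}$ be the position of $t$ among the collisions of component $n$. Choose a smooth nondecreasing $f$ that equals $0$ on $(-\infty,-1]$ and $1$ on $[0,\infty)$, and set

$$\chi_t(\tau)=f(\tau_{i_t}-k_{i_t,t})\,f(\tau_{j_t}-k_{j_t,t}),\qquad W(\tau)=e^{-i\chi_KG_K}\cdots e^{-i\chi_1G_1}.\tag{2}$$

The interacting system has a vanishing Hamiltonian and the $N$ constraints

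$$C_n=Wp_nW^\dagger=p_n+i(\partial_nW)W^\dagger .\tag{3}$$

These commute, so they are first class. Their solutions are $\Psi(\tau)=W(\tau)\psi$ with $\psi\in h^{\otimes N}$. A physical state is thus a density matrix $\omega$ on $h^{\otimes N}$. This is a version of Tomonaga's many-fingered time [13]; a related construction for circuits appears in [14].

Call $\tau$ a *slice* if $\chi_t(\tau)>0$ implies $\chi_u(\tau)=1$ for all $u\prec t$. Slices play the role of spacelike surfaces, and on them the interaction is binary. Indeed, if $\partial_n\chi_t\neq0$ then $0<\chi_t<1$, so every factor to the left of $e^{-i\chi_tG_t}$ is trivial or acts on other components. Hence $C_n=p_n+\sum_t(\partial_n\chi_t)G_t$ on a slice.

We now define the statistical state envisaged in [1]. Take a slice on which collision $t$ is complete and neither participant has begun another collision. Let $\pi_t$ be the reduced state of the pair $(i_t,j_t)$ in $W\omega W^\dagger$.

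This state does not depend on the slice. The factors of $W$ with $u\preceq t$ are all complete, and they can be commuted to the right of the others. The remaining factors do not act on the pair. For the same reason, the reduced state of one participant is the same on all slices between this collision and its next one.

If component $n$ has $K_n$ collisions, put

$$\pi=\frac1K\sum_{t=1}^K\pi_t,\qquad \rho_n=\frac1{K_n}\sum_{t:\,n\in\{i_t,j_t\}}\pi_t\big|_n ,\tag{4}$$

where $|_n$ denotes the marginal on $n$. If $K_n=0$, let $\rho_n$ be the constant reduced state of $n$. Thus $\rho_n$ is the distribution of the free motions of component $n$, each counted once. The mean of the two marginals of $\pi$ is the same distribution for the whole gas. These quantities are gauge invariant, and no duration or clock enters them.

For calculations we use $U_t=S_t\cdots S_1$, $U_0=1$, and

$$\langle X\rangle_t=\mathrm{Tr}\,(U_t\omega U_t^\dagger X),\qquad \bar\omega=\frac1K\sum_{t=1}^KU_t\omega U_t^\dagger .$$

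We denote by $\omega_k$ the $k$-body marginal of $\bar\omega$, averaged over all ordered choices of $k$ distinct components. For a one-body or two-body operator $X$, we write $\overline X$ for its average over components or over ordered pairs.

## 3. Covariant statistical mechanics

Some diagrams cannot produce equilibrium, for instance those that split the gas into two isolated halves. We therefore need a way to count diagrams.

Fix any probability measure $\nu$ on the unitaries of $h\otimes h$. It may be concentrated on a single $S$, arbitrarily close to the identity. "For all $S$" will mean for all $S$ in its support. As in [10], we take the $x_t$ independent, with $(i,j)$ uniform and $S$ drawn independently from $\nu$. The average over one collision is written $\mathbb E$. This probability only measures sets of diagrams; each diagram defines a deterministic system (3). Put

$$\mathcal Q(X)=\int SXS^\dagger\,d\nu,\qquad \mathcal Q^\dagger(X)=\int S^\dagger XS\,d\nu .$$

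Boltzmann assumed that the pairs about to collide are a fair sample of the gas. A state adapted to the diagram can violate this assumption. The following lemma bounds the total violation in terms of the logarithm of the dimension of the state space. It applies equally to the pairs that have just collided.

**Lemma 1.** *Let $\mathcal H\subset h^{\otimes N}$ have finite dimension $D$ and be invariant under all collisions. Let $\theta,\Lambda>0$, and let $Y(x)$ be a measurable family of Hermitian operators with $\|Y(x)\|\le1/\theta$. Each of the inequalities*

$$\sum_{t=1}^K\langle Y(x_t)\rangle_{t-1}\le\sum_{t=1}^K\langle \mathbb EY+\theta\,\mathbb EY^2\rangle_{t-1}+\frac\Lambda\theta,\tag{5}$$

$$\sum_{t=1}^K\langle Y(x_t)\rangle_{t}\le\sum_{t=1}^K\langle \mathbb EY+\theta\,\mathbb EY^2\rangle_{t}+\frac\Lambda\theta\tag{6}$$

*holds simultaneously for all states $\omega$ on $\mathcal H$, outside a set of diagrams of probability at most $De^{-\Lambda}$.*

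*Proof.* We use Tropp's matrix martingale argument [15]. If $P$ projects on $\mathcal H$, then $(PYP)^2\le PY^2P$, so we may assume that $Y$ acts on $\mathcal H$. Put

$$X_t=\theta\,U_{t-1}^\dagger Y(x_t)U_{t-1},\qquad M_t=U_{t-1}^\dagger(\theta\,\mathbb EY+\theta^2\,\mathbb EY^2)U_{t-1}.$$

Since $e^y\le1+y+y^2$ for $|y|\le1$, averaging over $x_t$ alone gives $\mathbb Ee^{X_t}\le1+M_t$. Operator monotonicity of the logarithm gives $\log\mathbb Ee^{X_t}\le M_t$.

Lieb's concavity theorem [16] and Jensen's inequality give $\mathbb E\,\mathrm{Tr}\,e^{H+X}\le\mathrm{Tr}\,e^{H+\log\mathbb Ee^X}$ for fixed Hermitian $H$ and random Hermitian $X$. Hence $\mathrm{Tr}\exp\sum_{u\le t}(X_u-M_u)$ is a supermartingale with initial value $D$. By Markov's inequality, the operator inequality $\sum_t(X_t-M_t)\le\Lambda$ fails with probability at most $De^{-\Lambda}$. This proves (5).

For (6), write $U_t=V_tU_K$, where $V_t=S_{t+1}^\dagger\cdots S_K^\dagger$ depends only on $x_{t+1},\dots,x_K$. Repeat the argument with $V_t$ in place of $U_{t-1}$, revealing the collisions in the order $K,\dots,1$. Then conjugate the resulting operator inequality by $U_K$. ∎

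If incoming and outgoing pairs are both fair samples of the gas, collisions must on the whole leave the pair distribution unchanged. The next theorem makes this precise, and replaces the H-theorem. The use of a forward and a backward martingale goes back to Lyons and Zheng [17]. Estimates of a similar spirit are known for classical stochastic lattice gases [18].

**Theorem 1.** *Let $\mathcal H$ be as above. Let $E$ be a Hermitian two-body operator with $\|E\|\le1$, and let $B=\mathcal Q^\dagger(E)-E$. Outside a set of diagrams of probability at most $2De^{-\Lambda}$, every state on $\mathcal H$ satisfies*

$$\sum_{t=1}^K\langle\overline B^{\,2}\rangle_t\le16\Lambda+12+\frac{64K}N .\tag{7}$$

*Proof.* Let $B^{ij}$ be $\overline B$ with the terms involving $i$ or $j$ deleted. These are at most a fraction $4/N$ of the terms, and $\|B\|\le2$. So $\|B^{ij}\|\le2$ and $\|\overline B-B^{ij}\|\le8/N$. Define

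$$A(x)=E_{ij}B^{ij},\qquad A'(x)=S_x^\dagger A(x)S_x=(S^\dagger ES)_{ij}B^{ij}.$$

Both are products of commuting Hermitian operators and have norm at most $2$. They satisfy

$$\mathbb E(A'-A)=\mathbb E\,B_{ij}B^{ij}\ge\overline B^{\,2}-\frac{16}N,\qquad A^2,\ A'^2\le(B^{ij})^2\le\overline B^{\,2}+\frac{32}N .$$

Apply (5) to $-A'$ and (6) to $A$, with $\theta=1/4$, and add the results. The left sides cancel, because $\langle A'(x_t)\rangle_{t-1}=\langle A(x_t)\rangle_t$. On the right side of (5), replace $t-1$ by $t$. This costs at most $6$, since the operator there has norm at most $3$. We obtain

$$0\le\sum_{t=1}^K\Big\langle-\frac12\overline B^{\,2}+\frac{32}N\Big\rangle_t+8\Lambda+6,$$

which is (7). ∎

For the rest of this section let $d=\dim h<\infty$ and $\mathcal H=h^{\otimes N}$. With $\Lambda$ proportional to $N$, the bound (7) is $O(N+K/N)$. Both terms are needed:

- A collision changes $\overline B$ by at most $16/N$. So a state $\sigma^{\otimes N}$ with $b=\mathrm{Tr}\,(\sigma\otimes\sigma)B\ne0$ has $\langle\overline B^{\,2}\rangle_t\ge b^2/4$ for all $t\le|b|N/32$.
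- In the maximally mixed state, every $\langle\overline B^{\,2}\rangle_t$ is of order $1/N$, unless the two partial traces of $B$ sum to zero.

We next identify the equilibrium state. A *charge* is a Hermitian $O$ such that $O\otimes1+1\otimes O$ commutes with all $S$. Let $1,O_1,\dots,O_L$ be a basis of the charges, which need not commute with each other. Fix $\gamma\in\mathbb R^L$, define $\rho_\gamma$ by (1), and put $q_l=\mathrm{Tr}\,\rho_\gamma O_l$. Call a subspace $V\subset h$ *closed* if $V\otimes V$ is invariant under all $S$. Our two conditions are:

**(I)** No density matrix supported in a proper closed subspace has the mean charges $q_l$.

**(II)** If $X\otimes1$ and $1\otimes X$ each commute with all $S$, then $X$ is a multiple of the identity.

The first says that the gas cannot be trapped in a part of $h$. The second says that no observable of a single component is conserved on its own.

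For a density matrix $\sigma$ on $h$, define

$$\Phi(\sigma)=\big(\mathcal Q(\sigma\otimes\sigma)-\sigma\otimes\sigma,\ (\mathrm{Tr}\,\sigma O_l-q_l)_l\big).$$

Below, $C$ denotes constants that depend only on $\nu$, the $O_l$ and $\gamma$. On spaces whose dimension depends only on $d$, we pass freely between equivalent norms.

**Lemma 2.** *The derivative $\Phi'$ of $\Phi$ at $\rho_\gamma$ is injective on traceless Hermitian operators. If (I) holds, then $\|\sigma-\rho_\gamma\|\le C\|\Phi(\sigma)\|$ for all density matrices $\sigma$.*

*Proof.* For Hermitian $X$,

$$\int\|SXS^\dagger-X\|_2^2\,d\nu=2\,\mathrm{Tr}\,X\big(X-\mathcal Q(X)\big).$$

So $\mathcal Q(X)=X$ exactly when $X$ commutes with all $S$ (compare [11]). In particular $\Phi(\rho_\gamma)=0$.

Suppose $\Phi'\xi=0$ with $\mathrm{Tr}\,\xi=0$. Then $\rho_\gamma\otimes\rho_\gamma+y(\xi\otimes\rho_\gamma+\rho_\gamma\otimes\xi)$ commutes with all $S$, and so does the derivative of its logarithm at $y=0$. That derivative is $\zeta\otimes1+1\otimes\zeta$, with $\zeta=\partial_y\log(\rho_\gamma+y\xi)|_{y=0}$. Thus $\zeta$ is a charge. Since $\xi$ is orthogonal to $1$ and to the $O_l$, we have $\mathrm{Tr}\,\xi\zeta=0$. In an eigenbasis of $\rho_\gamma$, with eigenvalues $r_a>0$,

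$$\mathrm{Tr}\,\xi\zeta=\sum_{a,b}|\xi_{ab}|^2\,\frac{\log r_a-\log r_b}{r_a-r_b},$$

where the quotient means $1/r_a$ if $r_a=r_b$. All the quotients are positive, so $\xi=0$.

Now assume (I) and let $\Phi(\sigma)=0$. Then $\sigma\otimes\sigma$ commutes with all $S$, so the support of $\sigma$ is closed. By (I), $\sigma$ is invertible. As in Boltzmann's argument, $\log\sigma$ is then a charge. Hence $\mathrm{Tr}\,(\sigma-\rho_\gamma)(\log\sigma-\log\rho_\gamma)=0$. This is a sum of two relative entropies, so $\sigma=\rho_\gamma$.

The inequality now follows from injectivity near $\rho_\gamma$, and from compactness away from it. ∎

The total charges commute with all collisions. We measure how well a physical state fixes them by

$$\eta^2=\sum_l\big(\mathrm{Tr}\,\omega\overline{O_l}-q_l\big)^2,\qquad\Delta^2=\sum_l\mathrm{Tr}\,\omega\big(\overline{O_l}-q_l\big)^2 .$$

Note that $\eta\le\Delta$. Any product state with mean charges $q_l$ has $\eta=0$ and $\Delta^2=O(1/N)$, however far it is from equilibrium.

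**Theorem 2.** *There is a constant $C$, independent of $N$ and $K$, with the following property. Outside a set of diagrams of probability at most $e^{-N}$, every physical state satisfies (a) and (b).*

*(a) If (I) holds, then*

$$\|\pi-\rho_\gamma\otimes\rho_\gamma\|_1\le C\Big(\sqrt{\frac NK}+\frac1N+\eta+\Delta^2\Big).\tag{8}$$

*(b) If (I) and (II) hold, then for every set $\mathcal M$ of $m\ge1$ components,*

$$\frac1m\sum_{n\in\mathcal M}\|\rho_n-\rho_\gamma\|_1\le C\Big(\frac N{\sqrt{mK}}+\frac1{\sqrt N}+\Delta\Big).\tag{9}$$

*The conditions are also necessary. If (I) fails, there are states with $\eta,\Delta^2=O(1/N)$ for which $\pi$ stays a fixed distance from $\rho_\gamma\otimes\rho_\gamma$, for all $N$ and all diagrams. If (I) or (II) fails, there are such states for which every $\rho_n$ stays a fixed distance from $\rho_\gamma$.*

Thus most components have the distribution (1) when $K\gg N$, and all of them have it when $K\gg N^2$.

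*Proof.* Put $\delta_m=N/\sqrt{mK}$, so that $\delta_N=\sqrt{N/K}$. We need only consider $m$ with $\delta_m\le1$, since otherwise the corresponding bound is trivial. Let $E_1,\dots,E_{d^4}$ be a Hermitian basis of two-body operators, orthonormal in the Hilbert–Schmidt product.

*Step 1: the good diagrams.* Assign to each component $n$ an operator $E^{(n)}\in\{0,\pm E_a\}$, and let $m\ge1$ be the number of nonzero choices. Put

$$Y(x)=E^{(i)}_{ij},\qquad Y'(x)=S_x^\dagger Y(x)S_x .$$

We require (6) for $Y$ and (5) for $Y'$, with $\theta=\delta_m$, for every assignment. We require the same with $E^{(j)}$ in place of $E^{(i)}$. We also require (7) for each $E_a$. The probability that any requirement fails is at most

$$\big[4(2d^4+1)^N+2d^4\big]d^Ne^{-\Lambda}.$$

This is at most $e^{-N}$ for $\Lambda=c_dN$, with $c_d$ large enough. Fix a diagram that meets all the requirements, and any state $\omega$.

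*Step 2: sampling.* Let $\omega_{n*}$ be the marginal of $\bar\omega$ on $(n,j)$, averaged over $j\ne n$. Let $\pi_{n*}=(N/K)\sum_{t:\,i_t=n}\pi_t$.

Since $\mathbb EY^2,\mathbb EY'^2\le m/N$, the error terms in (5) and (6) are at most $C\sqrt{mK}$. So is the cost of replacing $t-1$ by $t$ on the right of (5). The two left sides are equal. Multiplying by $N/K$ gives

$$\sum_n\mathrm{Tr}\,(\pi_{n*}-\omega_{n*})E^{(n)}\le Cm\delta_m,\qquad\sum_n\mathrm{Tr}\,\big(\pi_{n*}-\mathcal Q(\omega_{n*})\big)E^{(n)}\le Cm\delta_m .$$

Maximizing each sum over the assignments supported on $\mathcal M$, we get

$$\frac1m\sum_{n\in\mathcal M}\Big(\|\pi_{n*}-\omega_{n*}\|_1+\|\mathcal Q(\omega_{n*})-\omega_{n*}\|_1\Big)\le C\delta_m.\tag{10}$$

The same holds for $\pi_{*n}$ and $\omega_{*n}$, defined with $n$ in the second place. The averages of $\pi_{n*}$ and $\omega_{n*}$ over all $n$ are $\pi$ and $\omega_2$. Therefore

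$$\|\pi-\omega_2\|_1+\|\mathcal Q(\omega_2)-\omega_2\|_1\le C\delta_N.\tag{11}$$

*Step 3: proof of (a).* We use the finite de Finetti theorem [19]. It says that the $k$-body marginal of a permutation-invariant state on $(\mathbb C^d)^{\otimes N}$ lies within $4d^2k/N$, in trace norm, of $\int\sigma^{\otimes k}d\mu(\sigma)$ for some probability measure $\mu$ on density matrices. Take such a $\mu$ for $\omega_4$.

With $B_a=\mathcal Q^\dagger(E_a)-E_a$, discarding the terms with repeated components gives

$$\mathrm{Tr}\,\bar\omega\,\overline{B_a}^{\,2}=\int\big(\mathrm{Tr}\,(\sigma\otimes\sigma)B_a\big)^2d\mu+O(1/N).$$

In the same way, since the total charges are conserved,

$$\Delta^2=\int\sum_l(\mathrm{Tr}\,\sigma O_l-q_l)^2d\mu+O(1/N).$$

The integrands, summed, equal $\|\Phi(\sigma)\|^2$. By (7) and Lemma 2,

$$\int\|\sigma-\rho_\gamma\|^2d\mu\le C\varepsilon,\qquad\varepsilon=\frac NK+\frac1N+\Delta^2.\tag{12}$$

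On the other hand, (11) and charge conservation give $\|\int\Phi\,d\mu\|\le C(\delta_N+1/N+\eta)$. We integrate the expansion $\Phi(\sigma)=\Phi'(\sigma-\rho_\gamma)+O(\|\sigma-\rho_\gamma\|^2)$ and use the injectivity of $\Phi'$. This yields

$$\Big\|\int\sigma\,d\mu-\rho_\gamma\Big\|\le C(\delta_N+\eta+\varepsilon).$$

Expanding $\sigma\otimes\sigma$ about $\rho_\gamma\otimes\rho_\gamma$ and using (12) gives the same bound for $\omega_2-\rho_\gamma\otimes\rho_\gamma$. With (11) and $N/K\le\delta_N$, this proves (8).

*Step 4: proof of (b).* Let $\sigma_n$ be the marginal of $\bar\omega$ on $n$. Take Hermitian one-body operators $X,X'$ of norm at most one, and put $Z=\overline{X'}-\mathrm{Tr}\,\rho_\gamma X'$. By (12), $\mathrm{Tr}\,\bar\omega Z^2\le C\varepsilon$. The Cauchy–Schwarz inequality gives $|\mathrm{Tr}\,\bar\omega X_nZ|\le C\sqrt\varepsilon$, where $X_n$ is $X$ acting on $n$. The term of $\overline{X'}$ that acts on $n$ contributes $O(1/N)$. Hence, for every $n$,

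$$\|\omega_{n*}-\sigma_n\otimes\rho_\gamma\|_1+\|\omega_{*n}-\rho_\gamma\otimes\sigma_n\|_1\le C\sqrt\varepsilon.\tag{13}$$

Consider the linear map on Hermitian operators

$$\mathcal L(\xi)=\big((\mathcal Q-1)(\xi\otimes\rho_\gamma),\ (\mathcal Q-1)(\rho_\gamma\otimes\xi)\big).$$

If $\mathcal L(\xi)=0$, then $\xi\otimes\rho_\gamma$ and $\rho_\gamma\otimes\xi$ commute with all $S$. Multiplying by $(\rho_\gamma\otimes\rho_\gamma)^{-1}$ shows that $\xi\rho_\gamma^{-1}\otimes1$ and $1\otimes\xi\rho_\gamma^{-1}$ do too. By (II), the kernel of $\mathcal L$ is spanned by $\rho_\gamma$. Thus $\|\sigma_n-\rho_\gamma\|_1\le C\|\mathcal L(\sigma_n)\|$. Together with (10) and (13), this proves (9) with $\sigma_n$ in place of $\rho_n$.

Finally, let $c_n=NK_n/2K$. The mean of the marginals on $n$ of $\pi_{n*}$ and $\pi_{*n}$ is $c_n\rho_n$. By (10), the average of $\|c_n\rho_n-\sigma_n\|_1$ over $\mathcal M$ is at most $C\delta_m$. Taking the trace gives $|c_n-1|\le\|c_n\rho_n-\sigma_n\|_1$. So $\|\rho_n-\sigma_n\|_1\le2\|c_n\rho_n-\sigma_n\|_1$, and (9) follows.

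*Step 5: necessity.* Suppose (I) fails for a subspace $V$. Among the states supported in $V$ with charges $q_l$, let $\sigma$ be the unique maximizer of the von Neumann entropy $\mathsf S$. For any $S$, let $\sigma',\sigma''$ be the marginals of $S(\sigma\otimes\sigma)S^\dagger$. Their mean is supported in $V$ and has charges $q_l$. Subadditivity and concavity give

$$2\mathsf S(\sigma)\le\mathsf S(\sigma')+\mathsf S(\sigma'')\le2\mathsf S\big(\tfrac12(\sigma'+\sigma'')\big)\le2\mathsf S(\sigma).$$

Equality throughout forces $S(\sigma\otimes\sigma)S^\dagger=\sigma\otimes\sigma$. So $\omega=\sigma^{\otimes N}$ has $\pi=\sigma\otimes\sigma$ and $\rho_n=\sigma$. Here $\sigma\ne\rho_\gamma$, because $\sigma$ is not invertible.

Suppose (II) fails. The operators $X$ appearing in (II) form a $*$-algebra, so one of them is Hermitian, traceless and nonzero. Take a product state whose factors alternate between $\rho_\gamma+yX$ and $\rho_\gamma-yX$, with $y>0$ small and fixed. It has $\eta,\Delta^2=O(1/N)$. Each $X_n$ commutes with all collisions, so $\mathrm{Tr}\,(\rho_n-\rho_\gamma)X=\pm y\,\mathrm{Tr}\,X^2$ for every $n$. ∎

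Condition (I) can fail even when the collisions conserve as little as possible. Let $O$ have the simple eigenvalues $0,1,3,4,5$, and let $\nu$ be Haar measure on all unitaries commuting with $O\otimes1+1\otimes O$. Any charge is then a function $g(O)$ such that $g(u)+g(v)$ depends only on $u+v$. The relations

$$0+4=1+3,\qquad0+5=1+4,\qquad1+5=3+3$$

force $g$ to be affine, so $O$ is the only nontrivial charge. Yet the span of the levels $0$ and $1$ is closed. For every mean charge $0<q\le1$ there are therefore physical states that never yield (1).

## 4. An example

The example of [1] is the $SL(2,\mathbb R)$ model of [20], which has two noncommuting Hamiltonian constraints. Its physical Hilbert space is infinite dimensional. It carries an observable $J=\hbar(a+1)$, where $a$ has the eigenvalues $0,1,2,\dots$, each fourfold degenerate. For an interaction that conserves only the total $J$, the state proposed in [1] is

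$$\rho_\gamma=\tfrac14(e^{\gamma\hbar}-1)\,e^{-\gamma J}.\tag{14}$$

To realize such an interaction, let $S$ act by independent Haar unitaries on the eigenspaces of $a\otimes1+1\otimes a$. Then $\mathcal Q=\mathcal Q^\dagger$ removes the matrix elements between different eigenspaces and replaces each diagonal block by its normalized trace. Let $\mathcal H$ be the subspace on which $\sum_na_n=M$.

**Theorem 3.** *Let $N\to\infty$ with $M/N\to\alpha\in(0,\infty)$ and $K\ge N^3$. Define $\gamma$ by $e^{-\gamma\hbar}=\alpha/(1+\alpha)$. Outside sets of diagrams of probability at most $e^{-N}$, we have $\|\pi-\rho_\gamma\otimes\rho_\gamma\|_1\to0$, uniformly over diagrams and over all states on $\mathcal H$.*

*Proof.* Here $D=4^N\binom{M+N-1}{N-1}\le2^{3N+M}$. We shall use Lemma 1 and Theorem 1 only $O(N)$ times, so some $\Lambda=O(N)$ gives the stated probability. Constants may now depend on $\sup M/N$.

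We first show that a few components cannot hold a finite share of $J$. On $\mathcal H$ put

$$Y(x)=S_x^\dagger(a_i^2+a_j^2)S_x-a_i^2-a_j^2 .$$

On the block $a_i+a_j=u$, the operator $a_i^2+a_j^2$ lies between $u^2/2$ and $u^2$, and its normalized trace is $u(2u+1)/3$. On this block we therefore have $\|Y\|\le u^2/2$ and $Y^2\le\frac12M^2(a_i^2+a_j^2)$. The average of $Y$ over $S$ is

$$-\tfrac13(a_i^2+a_j^2)+\tfrac43a_ia_j+\tfrac13(a_i+a_j).$$

Since $\overline{a\otimes a}\le M^2/[N(N-1)]$, averaging over pairs gives

$$\mathbb EY\le-\tfrac23\,\overline{a^2}+C,\qquad\mathbb EY^2\le M^2\,\overline{a^2}.$$

Apply (5) with $\theta=1/(3M^2)$. The left side telescopes to the total change of $\langle\sum_na_n^2\rangle$, which is at least $-M^2$. Thus

$$\tfrac13\sum_t\langle\overline{a^2}\rangle_{t-1}\le CK+3M^2\Lambda+M^2 .$$

Replacing $t-1$ by $t$ costs at most $M^2/N$. Since $K\ge N^3$, we conclude that

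$$\mathrm{Tr}\,\omega_1a^2\le C.\tag{15}$$

Next let $E_1,E_2,\dots$ be the orthonormal Hermitian basis built from the two-body matrix units. For $b\le N$ we require (7) for $E_b$, and (6) for $Y=\pm(E_b)_{ij}$ with $\theta=\sqrt{N/K}$.

Take any sequence of diagrams meeting these requirements, and any sequence of states. For each $k$, the $\omega_k$ have bounded mean $a_1+\dots+a_k$, so they are relatively compact in trace norm. Along a subsequence they converge for all $k$.

By the theorem of Hudson and Moody [21], a consistent family of permutation-invariant density matrices on the spaces $h^{\otimes k}$ has the form $\int\sigma^{\otimes k}d\mu(\sigma)$, with $\mu$ a probability measure on density matrices. This applies to our limits. Dividing (7) by $K$ and passing to the limit gives

$$\int\big(\mathrm{Tr}\,[\mathcal Q(\sigma\otimes\sigma)-\sigma\otimes\sigma]E_b\big)^2d\mu=0$$

for every $b$. So $\sigma\otimes\sigma$ is almost surely a function of $a_1+a_2$.

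It follows that $\sigma$ is a function of $a$, and its eigenvalues $r_u$ are such that $r_ur_v$ depends only on $u+v$. The relation $r_u^2=r_0r_{2u}$ shows that $r_0>0$. The relation $r_0r_{u+1}=r_1r_u$ then gives $r_u=r_0z^u$, with $0\le z<1$.

By (15) the mean of $a$ passes to the limit, so $\int\mathrm{Tr}\,\sigma a\,d\mu=\alpha$. Lower semicontinuity gives

$$\int(\mathrm{Tr}\,\sigma a)^2d\mu\le\liminf\mathrm{Tr}\,\omega_2(a\otimes a)\le\alpha^2 .$$

Hence $\mathrm{Tr}\,\sigma a=z/(1-z)$ equals $\alpha$ almost surely, and $\mu$ is concentrated on (14).

Finally, (6) gives $\mathrm{Tr}\,(\pi-\omega_2)E_b\to0$ for each $b$. The matrix elements of $\pi$ thus converge to those of $\rho_\gamma\otimes\rho_\gamma$. Since the limit is a density matrix, the convergence holds in trace norm. Every sequence has such a subsequence, which proves the uniform statement. ∎

## 5. Gas of spins

We now give a case with noncommuting charges and a single, arbitrarily weak scattering matrix. Let $h$ carry the spin $\ell>0$ representation of $SU(2)$, with generators $J_1,J_2,J_3$. Take

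$$S=e^{-i\lambda\Omega},\qquad\Omega=\sum_aJ_a\otimes J_a,\qquad0<|\lambda|<\frac{2\pi}{\ell(2\ell+1)} .$$

The spectrum of $\Omega$ has width $\ell(2\ell+1)$. So $S$ and $\Omega$ are functions of each other, and we may work with $\Omega$.

An operator $O$ is a charge when

$$\sum_a\big([O,J_a]\otimes J_a+J_a\otimes[O,J_a]\big)=0 .$$

Apply to the first factor any linear functional that vanishes on the $J_a$. This shows that each $[O,J_a]$ lies in their complex span. So $[O,\cdot\,]$ is a derivation of $sl(2,\mathbb C)$, and is therefore inner. By Schur's lemma the charges are spanned by $1,J_1,J_2,J_3$.

Condition (II) also follows from Schur's lemma, because $[X\otimes1,\Omega]=\sum_a[X,J_a]\otimes J_a$.

For (I), let $P$ project on a nonzero proper closed subspace $V$. Then

$$\sum_a(1-P)J_aP\otimes J_aP=0 .$$

By irreducibility some $(1-P)J_aP$ is nonzero. Taking a matrix element in the first factor gives $(w\cdot J)P=0$ for some nonzero $w\in\mathbb C^3$. The operator $w\cdot J$ is conjugate under $SL(2,\mathbb C)$ to a multiple of $J_3$ or to $J_+$. So $V$ is one dimensional. It is spanned by $g|\ell\rangle$ or, for integer $\ell$, possibly by $g|0\rangle$, with $g\in SL(2,\mathbb C)$.

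The second case is impossible, because $g\otimes g$ commutes with $\Omega$ and $|0\rangle\otimes|0\rangle$ is not an eigenvector of $\Omega$. In the first case $g|\ell\rangle$ is proportional to a rotation of $|\ell\rangle$, so its mean spin has length $\ell$. Every invertible state has mean spin shorter than $\ell$. Hence (I) holds for all $\gamma$.

Both bounds of Theorem 2 therefore apply, with $\rho_\gamma\propto e^{-\vec\gamma\cdot\vec J}$. For this gas they give a dynamical derivation of the non-Abelian thermal state of [5].

The example also shows that the term $1/N$ in (8) cannot be improved. For even $N$, a total singlet has $\gamma=0$ and $\eta=\Delta=0$. It satisfies $\mathrm{Tr}\,\omega_2\Omega=-\ell(\ell+1)/(N-1)$, whereas $\Omega$ has mean zero in $\rho_0\otimes\rho_0$. By (11), the left side of (8) is at least of order $1/N$ when $K\gg N^3$.

## 6. Conclusions and perspectives

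For systems that interact by binary collisions, the equilibrium state of [1] follows from the constraints. For finite-dimensional components, the hypothesis that orbits cover the microstates is replaced by the two-body conditions (I) and (II), and neither can be dropped. No such covering takes place in the relevant range. A fixed accuracy in (8) needs only $K=O(N)$ collisions, while the state space has dimension $d^N$.

The argument needs no arrow of time and no typicality of the state. Randomness is used only to show that most diagrams are good. A good diagram can even be repeated periodically. Each period has the same $\eta$ and $\Delta$, so (8) and (9) continue to hold, with $K$ the length of one period.

The results have several limits. The diagram is part of the definition of the interaction, and we count diagrams with all pairs equally likely. We have not derived it from a gravitational field or treated collisions restricted to spatial neighbours. The theorems concern the distributions (4), not each individual free motion. The constant in Theorem 2 depends on the interaction and is not uniform as the coupling vanishes. Theorem 3 gives no rate.

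Theorem 1 asks only for an invariant subspace whose dimension is at most exponential in $N$. It may therefore be useful for other discrete covariant models, such as spin networks of bounded total area. The main step still missing there is to let the geometry itself decide which components interact.
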